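\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{classical}{Theorem}
\renewcommand{\theclassical}{\Alph{classical}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcap}{\operatorname{hcap}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Constant weights in the Loewner equation for multiple slits:
a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roth and Schlei{\ss}inger stated that $n$ disjoint slits in the upper
half--plane are generated by exactly one chordal Loewner equation with
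constant weights, and wrote out a proof for $n=2$. We give a short proof of
existence for every $n$ and of uniqueness for $n\le 3$. We also show that
uniqueness of the weights is false for every $n\ge4$, although the slits and
the weights together always determine the driving functions.
\end{abstract}

\section{Introduction and results}

Loewner's equation turns a simple curve into a real function of time. When
several curves grow at once, their relative speeds have to be chosen, and it is
natural to ask that each curve contribute capacity at a constant rate. This
paper treats the existence and uniqueness of such a growth process as a boundary
value problem for an ordinary differential equation in $\R^n$. We begin with
the terminology.

\medskip

A \textit{hull} is a bounded, relatively closed subset $A$ of the upper
half--plane $\Ha$ for which $\Ha\setminus A$ is a simply connected domain. We
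write $g_A$ for the conformal map of $\Ha\setminus A$ onto $\Ha$ with
$$ g_A(z)=z+\frac{\hcap(A)}{z}+O(|z|^{-2}),\qquad z\to\infty; $$
this expansion defines the \textit{half--plane capacity} $\hcap(A)$. If
$\gamma:[0,\ell]\to\overline{\Ha}$ is a simple curve that meets $\R$ exactly in
$\gamma(0)$, the hull $\gamma(0,\ell]$ is called a \textit{slit}. The theory of
a single slit goes back to \cite{KSS68}. We use it in the form given in
\cite[\S4.1]{Law05}.

\begin{classical}[One slit]\label{thm:one}
Let $\gamma(0,\ell]$ be a slit, $f_s:=g_{\gamma(0,s]}$ and
$b(s):=\frac12\hcap(\gamma(0,s])$. Then $b$ is continuous and strictly
increasing on $[0,\ell]$, and $W(s):=\lim_{z\to\gamma(s)}f_s(z)$ exists and is
a continuous real function. If $b$ is of class $C^1$, then
$$ \partial_sf_s(z)=\frac{2\dot b(s)}{f_s(z)-W(s)},\qquad
z\in\Ha\setminus\gamma(0,\ell]. $$
\end{classical}

A \textit{multi--slit} is a union $\Gamma=\Gamma_1\cup\dots\cup\Gamma_n$ of
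slits with disjoint closures, numbered by their starting points from left to
right. Let $\hcap(\Gamma)=2T$. A \textit{representation} of $\Gamma$ consists
of weights $\lambda_1,\dots,\lambda_n\in[0,1]$ with sum $1$ and continuous
driving functions $U_1,\dots,U_n:[0,T]\to\R$ for which the solution of
\begin{equation}\label{eq:loewner}
\dot g_t(z)=\sum_{k=1}^n\frac{2\lambda_k}{g_t(z)-U_k(t)},\qquad g_0(z)=z,
\end{equation}
ends at $g_T=g_\Gamma$. The order of the summands is immaterial, so we always
arrange that $U_1(0)\le\dots\le U_n(0)$.

The main theorem of Roth and Schlei{\ss}inger \cite[Theorem~1.1]{RS13} says
that every multi--slit has exactly one representation. They prove it for $n=2$
and state that the general case follows by induction. Our first result is the
following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a multi--slit consisting of $n$ slits.
\begin{itemize}
\item[(a)] $\Gamma$ has a representation.
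\item[(b)] Two representations of $\Gamma$ with the same weights have the same
driving functions.
\item[(c)] If $n\le3$, then $\Gamma$ has exactly one representation.
\end{itemize}
\end{theorem}

No regularity of the slits is assumed. Theorem~\ref{thm:main} omits one
assertion of \cite[Theorem~1.1]{RS13}, namely the uniqueness of the weights for
$n\ge4$. That assertion is false.

\begin{theorem}\label{thm:counter}
For every $n\ge4$ there is a multi--slit consisting of $n$ slits which has a
representation with $\lambda_1=\dots=\lambda_n=1/n$ and a second representation
whose weights are not all equal.
\end{theorem}

\begin{remark}[Earlier proofs]
In \cite{RS13} two slits are grown alternately and the switching is made faster
and faster. Passing to the limit requires a compactness theorem for driving
functions and a continuity theorem for Loewner chains. Uniqueness is then
obtained from Brownian hitting estimates and a special uniqueness theorem for
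scalar differential equations. The theorem also appears in
\cite[\S3.6]{Sch13}. B\"ohm and Schlei{\ss}inger \cite{BS13} adapt the
alternating construction to the radial Komatu--Loewner equation, and Starnes
\cite{Sta17} extends the existence statement to more general hulls. Both papers
give details for $n=2$ only. The proof of Theorem~\ref{thm:main} below uses no
approximation and none of the tools just listed. Parts (a) and (b) are proved
for all $n$ at once.
\end{remark}

\begin{remark}[Origin of the ingredients]
The formulas in Lemma~\ref{lem:calculus} are familiar from work on SLE
\cite{LSW01,Dub07}; for two curves see \cite[\S3]{Zha08}. Capacity as a
function of independent slit parameters, and the comparison of poles in
Lemma~\ref{lem:reduction}, have radial counterparts in \cite{BS13}. With equal
weights, our equation \eqref{eq:ode} describes the chordal version of the
common parametrization of multiple SLE, see \cite{HL20}. For $n=2$ a scalar
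form of \eqref{eq:ode} is derived in \cite[Lemma~5.4]{RS13}, after existence
has been established, and our comparison of the weights of two slits is the one
in \cite[\S6]{RS13}. The simplification comes from deriving this equation
first, directly from the chain rule, and solving its boundary value problem by
a fixed point argument. We know of no earlier proof of
Theorem~\ref{thm:main}\,(c) for $n=3$, or of Theorem~\ref{thm:counter}.
\end{remark}

\begin{remark}[Schramm--Loewner constants; the radial case]
The weights are called the Schramm--Loewner constants of $\Gamma$ in
\cite{RS13}. They are thus well defined for up to three slits, and in general
not for more. Uniqueness for any number of slits is also asserted in the radial
setting, see \cite{BS13} and the account of Prokhorov's theorem given there. We
do not treat that setting, but Theorem~\ref{thm:counter} suggests that those
assertions should be re--examined.
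\end{remark}

The argument has four steps.

\medskip\noindent
\textit{Step 1:} We give the $j$-th slit its own parameter $x_j$ and let
$2F(x)$ be the capacity of the resulting subhull. Representations are the paths
from the empty hull to $\Gamma$ along which each product
$\partial_jF(x)\,\dot x_j$ is constant.

\medskip\noindent
\textit{Step 2:} Schauder's theorem provides such a path.

\medskip\noindent
\textit{Step 3:} The coordinatewise maximum of two paths with the same weights
gains capacity no faster than either of them, so the paths coincide. For
$n\le3$ a sign argument shows that paths with different weights never meet
again.

\medskip\noindent
\textit{Step 4:} For $n\ge4$ the Jacobian determinant of the endpoint with
respect to the weights can change sign. This forces two paths to meet again.

\medskip

Step 1 occupies Section~\ref{sec:reduction} and Step 2
Section~\ref{sec:existence}. Step 3 is carried out in
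Section~\ref{sec:uniqueness}, except for the case of three slits, which is
settled in Section~\ref{sec:three}. Section~\ref{sec:counter} contains Step 4.
Sections~\ref{sec:reduction}--\ref{sec:uniqueness} alone replace the whole
proof in \cite{RS13}.

\section{The multi--slit chordal Loewner equation}\label{sec:reduction}

Besides Theorem~\ref{thm:one} we use four standard facts about conformal maps.

\begin{itemize}
\item[(F1)] If $A\subseteq B$ are hulls, then $C:=g_A(B\setminus A)$ is a hull,
$g_B=g_C\circ g_A$ and $\hcap(B)=\hcap(A)+\hcap(C)$; see \cite[\S3.4]{Law05}.

\item[(F2)] Let $h$ be conformal near $p\in\R$ and real on $\R$, with
$h'(p)>0$. Then $\hcap(h(A))/\hcap(A)\to h'(p)^2$ as the nonempty hull $A$
shrinks to $p$; see \cite[Lemma~2.8]{LSW01}.

\item[(F3)] For any weights with sum $1$ and any continuous driving functions,
the points $z\in\Ha$ for which the solution of \eqref{eq:loewner} has lifetime
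at most $t$ form a hull $A_t$ with $g_t=g_{A_t}$ and $\hcap(A_t)=2t$; see
\cite[Theorem~4.6]{Law05}.

\item[(F4)] Consider finitely many disjoint curves $[0,1]\to\overline{\Ha}$,
each of which traces a slit or is a real constant, and let $A$ be their part in
$\Ha$. Then $g_A^{-1}$ extends continuously to $\overline{\Ha}$, and $g_A$
extends by reflection to a conformal map on the complement of the curves and
their mirror images. If the curves converge uniformly to a system of the same
kind, the extended maps $g_A$ converge locally uniformly.
\end{itemize}

Fact (F4) consists of Carath\'eodory's continuity and kernel theorems
\cite[Theorems~2.1 and~1.8]{Pom92}. The convergence carries over to real points
by Vitali's theorem, because $|g_A(z)-z|\le3\sup_{\zeta\in A}|\zeta|$, see
\cite[\S3.4]{Law05}.

\medskip

Fix a multi--slit $\Gamma$ with $\hcap(\Gamma)=2T$. By Theorem~\ref{thm:one} we
can write $\Gamma_j=\gamma_j(0,\ell_j]$ with $\hcap(\gamma_j(0,s])=2s$. Let
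$\ell:=(\ell_1,\dots,\ell_n)$ and $Q:=\prod_j[0,\ell_j]$. For $x\in Q$ put
$$ K_x:=\bigcup_{j=1}^n\gamma_j(0,x_j],\qquad G_x:=g_{K_x},\qquad
F(x):=\tfrac12\hcap(K_x),\qquad u_j(x):=\lim_{z\to\gamma_j(x_j)}G_x(z). $$
Thus $F(0)=0$ and $F(\ell)=T$. We write $\partial_j$ for
$\partial/\partial x_j$.

\begin{lemma}\label{lem:calculus}
The functions $u_j$ are continuous on $Q$ and satisfy $u_1<\dots<u_n$. There
are continuous functions $a_j:Q\to(0,\infty)$ such that
\begin{gather}
\partial_jF=a_j,\qquad
\partial_jG_x(z)=\frac{2a_j(x)}{G_x(z)-u_j(x)}
\quad\text{for } z\in\Ha\setminus\Gamma,\label{eq:first}\\
\partial_k\log a_j=-\frac{4a_k}{(u_j-u_k)^2}\quad\text{for } k\ne j.
\label{eq:second}
\end{gather}
In particular, $F$ and $x\mapsto G_x(z)$ are of class $C^1$.
\end{lemma}

\begin{proof}
Fix $j$, and let $f_s$ and $W$ belong to $\gamma_j$ as in
Theorem~\ref{thm:one}. By (F1) we have $G_x=h_x\circ f_{x_j}$, where $h_x$ is
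the normalized map of the hull traced by the curves
$s\mapsto f_{x_j}(\gamma_k(sx_k))$, $0\le s\le 1$, $k\ne j$. By (F4) these
curves avoid $W(x_j)$ and depend continuously on $x$. Applying (F4) to them, we
see that
$$ u_j(x)=h_x(W(x_j))\qquad\text{and}\qquad a_j(x):=h_x'(W(x_j))^2>0 $$
are continuous. The points $u_1(x),\dots,u_n(x)$ are distinct, since $G_x^{-1}$
sends them to distinct tips. They therefore keep the order they have at $x=0$.

Now let only $x_j$ vary, and let $x^0$ be $x$ with $x_j$ replaced by $0$. The
slit $G_{x^0}(\gamma_j(0,x_j])$ has capacity $2F(x)-2F(x^0)$, and its map
$G_x\circ G_{x^0}^{-1}$ sends the tip to $u_j(x)$. So $F$ is continuous in
$x_j$ by Theorem~\ref{thm:one}. By (F1), the hull
$f_{x_j}(\gamma_j(x_j,x_j+\delta])$ has capacity $2\delta$, and its image under
$h_x$ has capacity $2F(x+\delta e_j)-2F(x)$, where $e_j$ is the $j$-th unit
vector. By (F2), $F$ has the right derivative $a_j$. A continuous function with
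a continuous right derivative is of class $C^1$. Hence $\partial_jF=a_j$, and
Theorem~\ref{thm:one} for the curve $G_{x^0}\circ\gamma_j$ gives the rest of
\eqref{eq:first}.

For $k\ne j$ the map $f_{x_j}$ does not depend on $x_k$, so \eqref{eq:first}
gives $\partial_kh_x=2a_k/(h_x-u_k)$ on $f_{x_j}(\Ha\setminus\Gamma)$.
Integrate this with respect to $x_k$. Since $h_x(W(x_j))=u_j\ne u_k$, both
sides of the integrated identity are holomorphic in a small disk about
$W(x_j)$. The identity therefore holds in that disk and can be differentiated
there. We get $\partial_kh_x'=-2a_kh_x'/(h_x-u_k)^2$, and evaluation at
$W(x_j)$ yields \eqref{eq:second}.
\end{proof}

For $\lambda\in(0,\infty)^n$, a \textit{$\lambda$--path} is a $C^1$ solution
$x:[0,S]\to Q$, for some $S>0$, of
\begin{equation}\label{eq:ode}
a_j(x(t))\,\dot x_j(t)=\lambda_j\quad(j=1,\dots,n),\qquad x(0)=0.
\end{equation}
Summing over $j$ shows that every $\lambda$--path satisfies
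\begin{equation}\label{eq:level}
F(x(t))=(\lambda_1+\dots+\lambda_n)\,t .
\end{equation}

\begin{lemma}\label{lem:reduction}
The pair $(\lambda,U)$ is a representation of $\Gamma$ if and only if
$\lambda\in(0,\infty)^n$ and there is a $\lambda$--path $x$ with $x(T)=\ell$
and $U_j=u_j\circ x$ for all $j$.
\end{lemma}

\begin{proof}
Given such a path, \eqref{eq:level} at $t=T$ shows that $\sum_j\lambda_j=1$. By
\eqref{eq:first} and the chain rule, $g_t:=G_{x(t)}$ solves \eqref{eq:loewner},
and $g_T=g_\Gamma$.

Conversely, let $(\lambda,U)$ be a representation. The hulls $A_t$ of (F3)
increase to $\Gamma$. Since $\Ha\setminus A_t$ is simply connected, $A_t$
consists of initial arcs of the slits. So $A_t=K_{x(t)}$ with nondecreasing
functions $x_j$, where $x(0)=0$, $x(T)=\ell$ and $F(x(t))=t$. The derivatives
$\partial_jF$ have a positive lower bound on $Q$, so $x$ is Lipschitz. At
almost every $t$ we can thus apply the chain rule to $g_t=G_{x(t)}$ and obtain
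$$ \sum_{k=1}^n\frac{\lambda_k}{\zeta-U_k(t)}
=\sum_{j=1}^n\frac{a_j(x(t))\,\dot x_j(t)}{\zeta-u_j(x(t))}, $$
first for $\zeta\in g_t(\Ha\setminus\Gamma)$ and then as an identity of
rational functions.

If $\lambda_k>0$, then $U_k(t)$ is a pole, so it is one of the points
$u_j(x(t))$. By continuity this is true for all $t$. As these $n$ points never
collide, $U_k=u_{\sigma(k)}\circ x$ with an index $\sigma(k)$ independent of
$t$. Comparing residues gives $a_j(x)\dot x_j=\sum_{\sigma(k)=j}\lambda_k$
almost everywhere. No $x_j$ is constant, so $\sigma$ maps $\{k:\lambda_k>0\}$
onto $\{1,\dots,n\}$. Hence all weights are positive and $\sigma$ is a
permutation, which is the identity by our ordering convention. Finally,
$x_j(t)=\int_0^t\lambda_j\,ds/a_j(x(s))$ is of class $C^1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Part I (Existence)}
\label{sec:existence}

Let $X$ be the set of continuous maps $[0,T]\to Q$, a closed, bounded and
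convex subset of $C([0,T],\R^n)$. For $x\in X$ define
$$ \lambda_j[x]:=\ell_j\bigg(\int_0^T\frac{ds}{a_j(x(s))}\bigg)^{-1},\qquad
(\Psi x)_j(t):=\lambda_j[x]\int_0^t\frac{ds}{a_j(x(s))}. $$
The function $(\Psi x)_j$ increases from $0$ to $\ell_j$, so $\Psi$ maps $X$
into itself. The map $\Psi$ is continuous, because each $a_j$ is positive and
continuous on the compact set $Q$. The derivative of $(\Psi x)_j$ is at most
$\ell_j\max a_j/(T\min a_j)$, so $\Psi(X)$ is relatively compact. By Schauder's
fixed point theorem, $\Psi x=x$ for some $x\in X$. This $x$ is a
$\lambda[x]$--path with $x(T)=\ell$, and Lemma~\ref{lem:reduction} gives (a).
\qed

\section{Proof of Theorem \ref{thm:main}, Part II (Uniqueness)}
\label{sec:uniqueness}

Part (b) follows from Lemma~\ref{lem:reduction} and the next lemma.

\begin{lemma}\label{lem:ivp}
Two $\lambda$--paths $x,y:[0,S]\to Q$ with the same $\lambda$ coincide.
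\end{lemma}

\begin{proof}
The path $\xi$ with $\xi_j:=\max(x_j,y_j)$ is Lipschitz. Consider a time in
$(0,S)$ at which it is differentiable, and an index $j$ with, say,
$\xi_j=x_j$. Then $\xi_j-x_j$ has a minimum, so $\dot\xi_j=\dot x_j$. By
\eqref{eq:second}, $a_j$ decreases in every variable other than the $j$-th.
Hence $a_j(\xi)\dot\xi_j\le a_j(x)\dot x_j=\lambda_j$. Summing over $j$,
integrating and using \eqref{eq:level}, we find
$F(\xi(t))\le F(x(t))=F(y(t))$. Since $F$ is strictly increasing in each
variable, $x=\xi=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(c) for $n\le2$]
By (b) it suffices to show that the weights are unique, which is trivial for
$n=1$. Let $n=2$, and let $x$ and $y$ be the paths of representations with
weights $\lambda$ and $\mu$. Since $F(x(t))=t=F(y(t))$, we have $x=y$ at every
zero of $x_1-y_1$. At such a zero the derivative of $x_1-y_1$ is therefore
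$(\lambda_1-\mu_1)/a_1(x)$. A $C^1$ function on an interval whose derivative
has the same strict sign at all its zeros vanishes at most once. But $x_1-y_1$
vanishes at $0$ and at $T$. So $\lambda_1=\mu_1$, and $\lambda=\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Part III (Three slits)}
\label{sec:three}

We first introduce, for arbitrary $n$, coordinates \textit{adapted} to a given
representation $(\mu,U)$ with path $y$. Each $y_j$ is a $C^1$ diffeomorphism of
$[0,T]$ onto $[0,\ell_j]$. Replace $\gamma_j$ by $\gamma_j\circ y_j$, and
$a_j(x)$ by $a_j(y_1(x_1),\dots,y_n(x_n))\,\dot y_j(x_j)$. By the chain rule,
equations \eqref{eq:first}--\eqref{eq:level} keep their form, and all the
preceding lemmas remain valid. Now $Q=[0,T]^n$, and the given path is the
diagonal $t\mapsto t\one$, where $\one:=(1,\dots,1)$. In particular,
$a_j(t\one)=\mu_j$ and $u_j(t\one)=U_j(t)$.

The function $\varphi_j:=\log(\mu_j/a_j)$ vanishes on the diagonal and
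satisfies
\begin{equation}\label{eq:dphi}
\partial_k\varphi_j=\frac{4a_k}{(u_j-u_k)^2},\qquad k\ne j.
\end{equation}
The $j$-th coordinate is constant on the segment from $x_j\one$ to $x$. Let
$b_{jk}(x)$ be the mean value of \eqref{eq:dphi} over this segment. Then
$b_{jk}$ is continuous, and
\begin{equation}\label{eq:phi}
\varphi_j(x)=\sum_{k\ne j}b_{jk}(x)\,(x_k-x_j),\qquad
b_{jk}(t\one)=\frac{4\mu_k}{(U_j(t)-U_k(t))^2}.
\end{equation}
The equation of a $\lambda$--path becomes
\begin{equation}\label{eq:log}
\log\dot x_j=\eps_j+\varphi_j(x),\qquad \eps_j:=\log(\lambda_j/\mu_j).
\end{equation}
To remove the logarithm we shall use the logarithmic mean
$\Lambda(p,q):=\int_0^1p^sq^{1-s}\,ds$ of $p,q>0$. It is positive and
continuous, and $p-q=\Lambda(p,q)(\log p-\log q)$.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(c) for $n=3$]
Take coordinates adapted to one representation, and put $d_i:=x_{i+1}-x_i$ for
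$i=1,2$. Since $u_1<u_2<u_3$, equation \eqref{eq:dphi} gives
$$ \partial_3(\varphi_2-\varphi_1)>0,\qquad
\partial_1(\varphi_3-\varphi_2)<0. $$
Evaluate $\varphi_2-\varphi_1$ at $(x_1,x_2,x_2)$ by \eqref{eq:phi}, and then
move the third coordinate to $x_3$. Likewise evaluate $\varphi_3-\varphi_2$ at
$(x_2,x_2,x_3)$, and then move the first coordinate to $x_1$. This gives
$$ \varphi_2-\varphi_1=\alpha_1d_1+\beta_1d_2,\qquad
\varphi_3-\varphi_2=\alpha_2d_2+\beta_2d_1 $$
with continuous functions $\alpha_i,\beta_i$ on $Q$, where $\beta_i>0$.

Let $x$ be the path of a second representation, with weights $\lambda$. Put
$c_i:=\eps_{i+1}-\eps_i$ and $m_i:=\Lambda(\dot x_{i+1},\dot x_i)$. By
\eqref{eq:log}, $\dot d_i=m_i(c_i+\alpha_id_i+\beta_id_{3-i})$ along this path.
So the functions $D_i(t):=d_i(t)\exp(-\int_0^tm_i\alpha_i\,ds)$ satisfy
\begin{equation}\label{eq:system}
\dot D_1=p_1c_1+q_1D_2,\qquad \dot D_2=p_2c_2+q_2D_1,\qquad D(0)=D(T)=0,
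\end{equation}
with positive continuous functions $p_i,q_i$ on $[0,T]$.

We claim that \eqref{eq:system} forces $c_1=c_2=0$. If $c_1,c_2\ge0$, then the
Picard iterates starting from $0$ are nonnegative, so $D_1,D_2\ge0$. Hence
$0=D_i(T)\ge c_i\int_0^Tp_i\,dt$, and $c_i=0$. If $c_1,c_2\le0$, apply this to
$-D$. If $c_1c_2<0$, note that $(-D_1(T-t),D_2(T-t))$ solves a system of the
form \eqref{eq:system} with the constants $c_1$ and $-c_2$. These have the same
strict sign, which we have just excluded.

So $\lambda$ is a multiple of $\mu$. Both have sum $1$, whence $\lambda=\mu$,
and (b) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:counter} (Non--uniqueness)}
\label{sec:counter}

We shall define the multi--slit by its driving functions, so we need to know
that smooth, ordered driving functions generate slits. For one slit much more
is true \cite{MR05}, and the squaring substitution used below is a familiar
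device. A more general multi--slit statement appears in \cite{Sch12}. Since its
proof is the subject of an erratum, we prove what we need directly.

\begin{lemma}\label{lem:slits}
Let $U_1<\dots<U_n$ be $C^1$ functions on $\R$, let
$\lambda_1,\dots,\lambda_n>0$ have sum $1$, and let $T>0$. Then the hull $A_T$
generated by \eqref{eq:loewner} is a multi--slit consisting of $n$ slits.
\end{lemma}

\begin{proof}
Call a solution $z(t)\in\Ha$ of $\dot z=\sum_k2\lambda_k/(z-U_k(t))$ a
trajectory. Trajectories can always be continued backward in time, since
$\Im z$ then increases. For fixed $j$, the function $Z:=z-U_j$ satisfies
\begin{equation}\label{eq:square}
\frac{d}{dt}Z^2=4\lambda_j+Z\,r(t,Z),\qquad
r(t,Z):=-2\dot U_j(t)+\sum_{k\ne j}\frac{4\lambda_k}{Z+U_j(t)-U_k(t)}.
\end{equation}
For $t\in[-1,T]$ and small $|Z|$, the function $r$ is continuous, bounded and
Lipschitz in $Z$.

Suppose a trajectory has lifetime $\tau\in(0,T]$. Then
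$\liminf_{t\nearrow\tau}|z(t)-U_j(t)|=0$ for some $j$, as otherwise $\dot z$
and the derivative of $\log\Im z$ would stay bounded. By \eqref{eq:square},
$Z^2$ has bounded speed while it is small. Hence $z(t)\to U_j(\tau)$.

Now fix $j$ and $\tau\in[0,T]$, and write $Z(\tau-s)=i\sqrt{s\eta(s)}$ with the
principal square root. By \eqref{eq:square}, $z$ is a trajectory tending to
$U_j(\tau)$ as $t\nearrow\tau$ exactly when, for small $s$, the function $\eta$
is continuous with $\eta(0)=4\lambda_j$ and
$$ \eta(s)=4\lambda_j+\frac1s\int_0^s i\sqrt{\sigma\eta(\sigma)}\;
r\Big(\tau-\sigma,\,i\sqrt{\sigma\eta(\sigma)}\Big)\,d\sigma. $$
On the ball $\|\eta-4\lambda_j\|_\infty\le\lambda_j$ of $C([0,\delta],\C)$, the
last term has norm and Lipschitz constant $O(\sqrt\delta)$, uniformly in
$\tau$, and it depends continuously on $\tau$. For every small $\delta$ the
contraction principle gives a unique solution in this ball, depending
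continuously on $\tau$.

Thus, for $\tau\in(0,T]$, exactly one trajectory ends at $U_j(\tau)$ at time
$\tau$. Let $\gamma_j(\tau)$ be its position at time $0$. Following the
trajectory backward from time $\tau-\min(\tau,\delta)$, we see that $\gamma_j$
is continuous and that $\gamma_j(0+)=U_j(0)$. Different pairs $(j,\tau)$ give
different points, because a trajectory has only one end. So
$A_T=\bigcup_j\gamma_j(0,T]$ is a union of $n$ slits with disjoint closures.
\end{proof}

For $v$ in the convex cone $\mathcal C:=\{v\in\R^n: v_1<\dots<v_n\}$, define
the symmetric positive semidefinite matrix $L(v)$ by
$$ (L(v)w)_j:=\frac4n\sum_{k\ne j}\frac{w_j-w_k}{(v_j-v_k)^2},
\qquad w\in\R^n. $$
As we shall see, for equal weights the linearization of \eqref{eq:log} along
the diagonal is $\dot w=\eps-L(U(t))w$. Here $w_j$ is the lead that the $j$-th
slit gains from the change $\eps$ of the logarithmic weights. The solution with
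$w(0)=0$ is $M(t)\eps$, where
\begin{equation}\label{eq:M}
\dot M=I-L(U(t))\,M,\qquad M(0)=0.
\end{equation}
Leads accumulate while the driving functions are far apart, and two leads are
averaged when the corresponding driving functions come close. The next lemma
combines these two effects.

\begin{lemma}\label{lem:det}
For $n\ge4$ there are a smooth map $U:\R\to\mathcal C$ and a time $t_1>0$ such
that $\det M(t_1)<0$.
\end{lemma}

\begin{proof}
It suffices to find a step function $U$ with finitely many values. Indeed, its
mollifications take values in a fixed compact subset of $\mathcal C$ and
converge almost everywhere. So the coefficients in \eqref{eq:M} converge in
$L^1[0,t_1]$, and $M(t_1)$ converges.

Keeping $U=v$ for a time $s$ replaces $M$ by
$e^{-sL(v)}M+\int_0^se^{-\sigma L(v)}\,d\sigma$. We use two kinds of steps,
depending on a large parameter $R$.
\begin{itemize}
\item[(i)] Let all gaps $v_{k+1}-v_k$ equal $R$, and let $s$ be fixed. Then
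$L(v)=O(R^{-2})$, so the step tends to $M\mapsto M+sI$ as $R\to\infty$.
\item[(ii)] Let $v_{i+1}-v_i=1/R$, let the other gaps equal $R$, and let
$s=1/R$. Then $L(v)=\frac8nR^2(I-P_i)+O(R^{-2})$, where $P_i$ is the orthogonal
projection that replaces both $w_i$ and $w_{i+1}$ by their mean. For positive
semidefinite $L,L'$ we have $\|e^{-sL}\|\le1$ and
$\|e^{-sL}-e^{-sL'}\|\le s\|L-L'\|$. So the step tends to $M\mapsto P_iM$.
\end{itemize}
Starting from $M=0$, add $64I$; apply $P_2,P_3,P_1,P_2$ in turn; add $16I$;
apply $P_3,P_2,P_1$ in turn; and add $I$. As $R\to\infty$, the value of $M$ at
the final time $t_1=81+7/R$ tends to
$$ M_*:=I+16\,P_1P_2P_3\,\big(I+4\,P_2P_1P_3P_2\big). $$
On the subspace $V:=\{w_1=w_2=w_3=w_4\}$ of $\R^n$ the maps $P_1,P_2,P_3$ are
the identity, so $M_*=81I$ there. On $\R^n/V$, with the coordinates
$(w_2-w_1,\,w_3-w_2,\,w_4-w_3)$, we have
$$ P_1=\begin{pmatrix}0&0&0\\ \frac12&1&0\\0&0&1\end{pmatrix},\qquad
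P_2=\begin{pmatrix}1&\frac12&0\\0&0&0\\0&\frac12&1\end{pmatrix},\qquad
P_3=\begin{pmatrix}1&0&0\\0&1&\frac12\\0&0&0\end{pmatrix}, $$
and therefore
$$ M_*=I+\begin{pmatrix}0&0&0\\8&4&2\\0&8&4\end{pmatrix}
\begin{pmatrix}2&1&1\\0&1&0\\1&1&2\end{pmatrix}
=\begin{pmatrix}1&0&0\\18&15&12\\4&12&9\end{pmatrix}. $$
The last matrix has determinant $135-144=-9$. So $\det M_*=-9\cdot81^{n-3}<0$
on $\R^n$, and every sufficiently large $R$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $U$ and $t_1$ from Lemma~\ref{lem:det}, and fix $T>t_1$. By
Lemma~\ref{lem:slits}, the weights $\mu_j=1/n$ and the driving functions $U_j$
form a representation of a multi--slit of capacity $2T$. We use the coordinates
adapted to it. For $\eps\in\R^n$ put $\lambda_j^\eps:=e^{\eps_j}/n$.

\medskip

(i) \textit{For small $\eps$ there is a unique $\lambda^\eps$--path $x^\eps$ on
$[0,t_1]$, and it depends continuously on $\eps$.} Extend the $a_j$ to $\R^n$
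by composing them with the nearest--point projection onto $Q$. By Peano's
theorem, \eqref{eq:ode} then has solutions on $[0,t_1]$, and their coordinates
are increasing. For bounded $\eps$ they are uniformly Lipschitz, and a uniform
limit of solutions along a sequence $\eps\to\eps'$ is a solution for $\eps'$.
By Lemma~\ref{lem:ivp}, a solution for $\eps=0$ equals $t\one$ as long as it
stays in $Q=[0,T]^n$, hence on all of $[0,t_1]$. By the Arzel\`a--Ascoli
theorem, all solutions for small $\eps$ are close to this one, so they stay in
$Q$. They are then unique by Lemma~\ref{lem:ivp}, and the same compactness
argument gives continuity in $\eps$.

\medskip

(ii) \textit{For fixed $t\le t_1$ we have
$H_t(\eps):=x^\eps(t)-t\one=M(t)\eps+o(|\eps|)$.} By \eqref{eq:phi} and
\eqref{eq:log}, the function $w(t):=H_t(\eps)$ solves the linear system
$$ \dot w_j=\Lambda(\dot x_j^\eps,1)
\Big(\eps_j+\sum_{k\ne j}b_{jk}(x^\eps)\,(w_k-w_j)\Big),\qquad w(0)=0. $$
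As $\eps\to0$, it follows from (i), \eqref{eq:phi} and \eqref{eq:log} that
$\Lambda(\dot x_j^\eps,1)\to1$ and
$b_{jk}(x^\eps)\to\frac4n(U_j-U_k)^{-2}$, uniformly on $[0,t_1]$. By variation
of constants, $w(t)=M_\eps(t)\eps$ with matrices $M_\eps(t)\to M(t)$.

\medskip

(iii) Since $M(t)=tI+O(t^2)$, there is $t_0\in(0,t_1)$ with $\det M(t_0)>0$.
Let $\Sigma$ be a small sphere about $0$ in $\R^n$. By (ii), for $i=0,1$ the
straight--line homotopy from $H_{t_i}$ to the invertible linear map $M(t_i)$
does not vanish on $\Sigma$. As maps $\Sigma\to\R^n\setminus\{0\}$, therefore,
$H_{t_0}$ has degree $+1$ and $H_{t_1}$ has degree $-1$, and they are not
homotopic. But $H_t(\eps)$ is continuous on $[t_0,t_1]\times\Sigma$ by (i), so
it must vanish somewhere. Thus
$$ x^\eps(\tau)=\tau\one=x^0(\tau)\qquad
\text{for some } \tau\in[t_0,t_1] \text{ and some } \eps\ne0. $$
The multi--slit $K_{\tau\one}$ consists of $n$ slits and has capacity $2\tau$.
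By Lemma~\ref{lem:reduction}, applied to this multi--slit, the paths $x^0$ and
$x^\eps$ on $[0,\tau]$ give two representations of it, with weights $\lambda^0$
and $\lambda^\eps$. The weights $\lambda_j^0$ all equal $1/n$. The weights
$\lambda_j^\eps$ have sum $1$ and $\lambda^\eps\ne\lambda^0$, so they are not
all equal.
\end{proof}

\begin{thebibliography}{LSW01}

\bibitem[BS13]{BS13}
C.~B\"ohm and S.~Schlei{\ss}inger, \emph{Constant coefficients in the radial
Komatu--Loewner equation for multiple slits}, arXiv:1311.2279.

\bibitem[Dub07]{Dub07}
J.~Dub\'edat, \emph{Commutation relations for Schramm--Loewner evolutions},
Comm. Pure Appl. Math. \textbf{60} (2007), no.~12, 1792--1847.

\bibitem[HL20]{HL20}
V.~O.~Healey and G.~F.~Lawler, \emph{N--sided radial Schramm--Loewner
evolution}, arXiv:2002.04128.

\bibitem[KSS68]{KSS68}
P.~P.~Kufarev, V.~V.~Sobolev, and L.~V.~Spory\v{s}eva, \emph{A certain method
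of investigation of extremal problems for functions that are univalent in the
half--plane}, Trudy Tomsk. Gos. Univ. Ser. Meh.-Mat. \textbf{200} (1968),
142--164.

\bibitem[Law05]{Law05}
G.~F.~Lawler, \emph{Conformally invariant processes in the plane}, Mathematical
Surveys and Monographs, vol.~114, American Mathematical Society, 2005.

\bibitem[LSW01]{LSW01}
G.~F.~Lawler, O.~Schramm, and W.~Werner, \emph{Values of Brownian intersection
exponents. I: Half--plane exponents}, Acta Math. \textbf{187} (2001), no.~2,
237--273.

\bibitem[MR05]{MR05}
D.~E.~Marshall and S.~Rohde, \emph{The Loewner differential equation and slit
mappings}, J. Amer. Math. Soc. \textbf{18} (2005), no.~4, 763--778.

\bibitem[Pom92]{Pom92}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[RS13]{RS13}
O.~Roth and S.~Schlei{\ss}inger, \emph{The Schramm--Loewner equation for
multiple slits}, arXiv:1311.0672.

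\bibitem[Sch12]{Sch12}
S.~Schlei{\ss}inger, \emph{The multiple--slit version of Loewner's differential
equation and pointwise H\"older continuity of driving functions}, Ann. Acad.
Sci. Fenn. Math. \textbf{37} (2012), 191--201. Erratum: Ann. Fenn. Math.
\textbf{49} (2024), 333--335.

\bibitem[Sch13]{Sch13}
S.~Schlei{\ss}inger, \emph{Embedding problems in Loewner theory}, dissertation,
University of W\"urzburg, 2013, arXiv:1501.04507.

\bibitem[Sta17]{Sta17}
A.~Starnes, \emph{The Loewner equation for multiple hulls}, arXiv:1710.09301.

\bibitem[Zha08]{Zha08}
D.~Zhan, \emph{Reversibility of chordal SLE}, Ann. Probab. \textbf{36} (2008),
arXiv:0808.3649.

\end{thebibliography}

\end{document}
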